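\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathtools,esint,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\Ex}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{{\rm X}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\M}{{\rm M}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\lipa}{{\rm lip}_a}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Riemannian approximation of infinitesimally Hilbertian spaces}
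\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cheeger energy, Mosco convergence, infinitesimal Hilbertianity, Finsler manifold}
\subjclass[2020]{53C23, 46E36, 49J45, 58J50}

\begin{document}
\begin{abstract}
We determine which compact metric measure spaces can be approximated by smooth weighted Riemannian manifolds so that distances, measures and Dirichlet energies converge simultaneously. For $n\geq3$, the limits of $n$-dimensional manifolds are exactly the infinitesimally Hilbertian spaces whose tangent module has dimension at most $n$. The manifolds can be chosen to be conformally flat tori, and their eigenvalues converge. No curvature, doubling or Poincar\'e condition is assumed. For Finsler manifolds the restriction on the dimension disappears: every compact infinitesimally Hilbertian space is a limit of four-dimensional Finsler tori.
\end{abstract}
\maketitle
\tableofcontents

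\section*{Introduction}
\noindent
A metric measure space $(\X,\sfd,\mm)$ carries a canonical Dirichlet energy $\E(f)=\int|Df|^2\,\d\mm$, introduced by J.\ Cheeger \cite{Che}. When this energy is a quadratic form, the space is called \textbf{infinitesimally Hilbertian} \cite{AGS2,Gig1}, and it is regarded as a nonsmooth Riemannian manifold. Under a uniform lower Ricci bound, limits of Riemannian manifolds have this property, and the energies and the spectra pass to the limit. This was conjectured for the spectra by K.\ Fukaya \cite{Fuk}, proved by J.\ Cheeger and T.\ Colding \cite{CC}, and extended to synthetic bounds in \cite{GMS}; see \cite{ANRV} for local bounds. In the same setting, Y.\ Kitabeppu \cite{Kit} proved that the dimension cannot increase in the limit.
\medskip

Without curvature bounds, distances and energies have been approximated separately. S.\ Ferry and B.\ Okun \cite{FO} approximated length spaces by Riemannian metrics on a fixed manifold. Such limits can be Finsler \cite{BBF}, so convergence of the distances does not preserve the Hilbertian character. On the side of the energies, Y.\ Colin de Verdi\`ere \cite{CdV} prescribed finite parts of the spectrum, and M.\ Camar-Eddine and P.\ Seppecher \cite{CS} described the closure of the diffusion functionals under the convergence studied by U.\ Mosco \cite{Mos}. These results do not tie the limit energy to a limit distance. The theories of spectral convergence in \cite{KK,KS} provide a framework for varying spaces, and lead to the following closure problem:
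\begin{equation}\tag{$\star$}\label{eq:question}
\begin{gathered}
\text{which spaces $(\X,\sfd,\mm)$ are limits of weighted Riemannian $n$-manifolds}\\
\text{whose Dirichlet energies converge to the Cheeger energy of $(\X,\sfd,\mm)$?}
\end{gathered}
\end{equation}
We have not seen the problem written in exactly this form. It is the metric measure counterpart of the closure problem solved in \cite{CS}, and it asks whether the definition of infinitesimal Hilbertianity captures precisely what can be obtained from Riemannian geometry. The spaces converge in the measured Gromov sense of \cite{GMS}, and the energies in the sense of Mosco.
\medskip

This paper solves \eqref{eq:question} for compact spaces and every $n\geq3$. The limits are exactly the infinitesimally Hilbertian spaces whose tangent module has dimension at most $n$. If $n$ is allowed to grow, one obtains all compact infinitesimally Hilbertian spaces. One can always use conformally flat tori, and arrange that all the eigenvalues converge; see Theorem \ref{thm:main}. The proof is organised as follows.
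\begin{itemize}
\item[$\rm a)$] We show that Mosco convergence of quadratic Cheeger energies forces the strong convergence of gradients, which under Ricci bounds is due to L.\ Ambrosio and S.\ Honda \cite{AH}. It follows that Kitabeppu's semicontinuity needs no curvature assumption (Theorem \ref{thm:lsc}).
\item[$\rm b)$] For the converse, only the lower bound on the energies is an issue. We certify it by finitely many gradient vector fields with square-integrable divergence. This duality is classical for energies with respect to a measure \cite{BBS}; countable families of gradients are used to identify weak upper gradients in \cite{Pas}.
\item[$\rm c)$] We replace the measure by finitely many small $n$-dimensional \textbf{discs}, each carrying a constant copy of every field. The fluxes through their boundaries almost cancel (Lemma \ref{lem:discs}).
\item[$\rm d)$] We place the discs in a torus and join them by thin arcs, a device familiar from \cite{FO,CS}. Optimal transport removes the remaining flux at the price of very little mass. A Hardy inequality then prevents spurious eigenvalues (Proposition \ref{prop:torus}).
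\end{itemize}

The last section concerns Finsler manifolds, for which the answer changes. Every compact infinitesimally Hilbertian space, even one of infinite dimension, is a limit of \textbf{four-dimensional} Finsler tori (Theorem \ref{thm:Finsler}). The extra ingredient is a theorem of O.\ Regev and B.\ Toner \cite{RT} in communication complexity, which expresses all scalar products as averages of pairings in $\R^4$. Thus the semicontinuity of the dimension fails as badly as possible outside the Hilbertian class. Its relevance to the structure of ${\sf CD}(K,N)$ spaces is discussed in Remark \ref{rmk:CD}.

\section{Preliminaries}
\subsection{Sobolev calculus}
A \textbf{metric measure space} $(\X,\sfd,\mm)$ will be a complete separable metric space with a Borel probability measure. The \textbf{asymptotic Lipschitz constant} of a Lipschitz function $\phi$ is $\lipa(\phi)(x)\coloneqq\inf_{r>0}{\rm Lip}(\phi|_{B_r(x)})$; it is bounded and upper semicontinuous. The \textbf{Cheeger energy} $\E\colon L^2(\mm)\to[0,+\infty]$ is the lower semicontinuous relaxation of $\phi\mapsto\int\lipa^2(\phi)\,\d\mm$ from bounded Lipschitz functions. On its domain $W^{1,2}(\X)$ it equals $\int|Df|^2\,\d\mm$, where $|Df|$ is the minimal weak upper gradient. We use the following form of the density theorem.

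\begin{theorem}[\cite{AGS1,DGP}]\label{thm:density}
Let $\X$ be isometrically embedded in a complete separable space $\Z$, and let $\lipa$ be computed in $\Z$. Then $|D\phi|\leq\lipa(\phi)$ holds $\mm$-a.e.\ for every bounded Lipschitz $\phi\colon\Z\to\R$. For every $f\in W^{1,2}(\X)$ there are bounded Lipschitz functions $\phi_i\colon\Z\to\R$ with $\phi_i\to f$ and $\lipa(\phi_i)\to|Df|$ in $L^2(\mm)$.
\end{theorem}

\subsubsection{Infinitesimal Hilbertianity and dimension}
Suppose that $\X$ is infinitesimally Hilbertian, that is, $\E$ is quadratic. Then
\[
\langle\nabla f,\nabla g\rangle\coloneqq\tfrac14\big(|D(f+g)|^2-|D(f-g)|^2\big)
\]
is bilinear and satisfies the usual chain rule \cite{AGS2,Gig1}. The \textbf{Laplacian} is the self-adjoint operator determined by $\int f\Delta g\,\d\mm=-\int\langle\nabla f,\nabla g\rangle\,\d\mm$.

\begin{definition}[Dimension]
We denote by $\dim\X\in\{0,1,\ldots,\infty\}$ the least $n$ such that the Gram matrix $(\langle\nabla f_i,\nabla f_j\rangle)_{i,j}$ of every finite family in $W^{1,2}(\X)$ has rank at most $n$ almost everywhere.
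\end{definition}

This is the essential supremum of the local dimension of the tangent module \cite{Gig2}. For $i\geq0$, the \textbf{min-max values} of $\X$ are
\[
\lambda_i(\X)\coloneqq\inf\Big\{\sup_{f\in V\setminus\{0\}}\E(f)/\|f\|_{L^2(\mm)}^2\;\Big|\;V\subseteq W^{1,2}(\X)\text{ a subspace},\ \dim V=i+1\Big\}.
\]
They are the eigenvalues of $-\Delta$ whenever its spectrum is discrete.

Given $t>0$, put $R_t\coloneqq({\rm id}-t\Delta)^{-1}$. The \textbf{Yosida approximation} of $\E$ is the continuous symmetric form $\E^t(f,f')\coloneqq-\int f\,\Delta R_tf'\,\d\mm$ on $L^2(\mm)$. Since $f=R_tf-t\Delta R_tf$, we have
\begin{equation}\label{eq:Yosida}
\E^t(f)\coloneqq\E^t(f,f)=\E(R_tf)+t\|\Delta R_tf\|_{L^2(\mm)}^2=\E(R_tf)+t^{-1}\|f-R_tf\|^2_{L^2(\mm)}.
\end{equation}
By the spectral theorem, $\E^t(f)\nearrow\E(f)$ as $t\searrow0$ for every $f\in L^2(\mm)$.

\subsubsection{Weighted manifolds}
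A \textbf{weighted Finsler manifold} is a closed connected manifold with a smooth reversible Finsler metric and a probability measure having smooth positive density. On it, $|D\psi|$ is the dual norm of $\d\psi$, and smooth functions are dense in $W^{1,2}$. A weighted Riemannian $n$-manifold is infinitesimally Hilbertian, of dimension $n$.

A \textbf{Minkowski norm} on $\R^n$ is a norm $N$ such that, away from the origin, $N^2$ is smooth with positive definite Hessian. An \textbf{$N$-torus} is a weighted Finsler manifold $\M=\T^n$ whose metric has the form $\omega(p)N(v)$, with $\omega$ smooth and positive. Thus $|D\psi|=N^*(\d\psi)/\omega$. When $N$ is the Euclidean norm $|\cdot|$, this is a conformally flat Riemannian torus.

\subsection{Convergence of spaces and energies}
Following \cite{GMS}, spaces $(\X_k,\sfd_k,\mm_k)$ converge to $(\X,\sfd,\mm)$ in the \textbf{measured Gromov sense} if all of them are isometrically embedded in a complete separable space $\Z$ in which $\mm_k\rightharpoonup\mm$. We fix such embeddings.

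Functions $f_k\in L^2(\mm_k)$ converge \textbf{weakly} to $f\in L^2(\mm)$ if their norms are bounded and $\int\phi f_k\,\d\mm_k\to\int\phi f\,\d\mm$ for all bounded Lipschitz $\phi\colon\Z\to\R$. They converge \textbf{strongly} if the norms converge as well. By expanding the square, one sees that strong convergence is equivalent to
\begin{equation}\label{eq:strong}
\lim_{i\to\infty}\varlimsup_{k\to\infty}\|f_k-\phi_i\|_{L^2(\mm_k)}=0
\end{equation}
for one, and then every, sequence of bounded Lipschitz functions $\phi_i$ tending to $f$ in $L^2(\mm)$. In particular, it is preserved by linear combinations.

\begin{definition}[Gromov--Mosco convergence]\label{def:GM}
We say that $\X_k\to\X$ in the \textbf{Gromov--Mosco sense} if the spaces converge in the measured Gromov sense, with embeddings for which:
\begin{itemize}
\item[$\rm i)$] $\E(f)\leq\varliminf_k\E_k(f_k)$ whenever $f_k\to f$ weakly;
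\item[$\rm ii)$] every $f\in L^2(\mm)$ has a \textbf{recovery sequence}, that is, a sequence $f_k\to f$ converging strongly with $\varlimsup_k\E_k(f_k)\leq\E(f)$.
\end{itemize}
\end{definition}

The second condition is known to be automatic (cf.\ \cite{GMS}). We include the short argument.

\begin{lemma}\label{lem:recovery}
Measured Gromov convergence implies item {\rm ii)} of Definition \ref{def:GM}.
\end{lemma}
\begin{proof}
Choose $\phi_i$ as in Theorem \ref{thm:density}; if $\E(f)=+\infty$, require only that $\phi_i\to f$. Upper semicontinuity gives $\varlimsup_k\E_k(\phi_i)\leq\int\lipa^2(\phi_i)\,\d\mm$ for each $i$. Let $i(k)\to\infty$ so slowly that, for large $k$ and all $i\leq i(k)$,
\[
\E_k(\phi_{i(k)})\leq\int\lipa^2(\phi_{i(k)})\,\d\mm+\frac1{i(k)},\qquad
\|\phi_{i(k)}-\phi_i\|_{L^2(\mm_k)}\leq\|\phi_{i(k)}-\phi_i\|_{L^2(\mm)}+\frac1{i(k)}.
\]
Then $f_k\coloneqq\phi_{i(k)}$ satisfies \eqref{eq:strong} and the required energy bound.
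\end{proof}

\subsection{Reproducing norms}
The Riemannian and the Finsler constructions differ only in the choice of $N$. The next definition isolates the property we need. Here and below $\R^I$ carries the maximum norm $\|\cdot\|$.

\begin{definition}[Reproducing norm]\label{def:repr}
Let $\ell\in\{0,1,\ldots,\infty\}$ and $\kappa\geq1$. A Minkowski norm $N\leq|\cdot|$ on $\R^n$ is \textbf{$(\ell,\kappa)$-reproducing} if the following holds. Let ${\sf u}_1,\ldots,{\sf u}_I,{\sf v}_1,\ldots,{\sf v}_J$ be vectors in a Euclidean space, such that $|{\sf u}_i|\leq1$ and the ${\sf v}_j$ span a space of dimension at most $\ell$. Then there are a random linear map $L\colon\R^n\to\R^I$ and random vectors $\beta_j\in\R^n$, taking finitely many values, such that
\[
\|L\xi\|\leq N(\xi)\quad\text{for all }\xi\in\R^n,\qquad
N(\beta_j)\leq\kappa|{\sf v}_j|,\qquad
\Ex\big[(L\beta_j)_i\big]=\langle{\sf u}_i,{\sf v}_j\rangle.
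\]
\end{definition}

\begin{remark}\label{rmk:Eucl}
The Euclidean norm of $\R^n$ is $(n,1)$-reproducing, without any randomness. Project the ${\sf u}_i$ onto the span of the ${\sf v}_j$, identify this span with a subspace of $\R^n$, and set $\beta_j\coloneqq{\sf v}_j$ and $(L\xi)_i\coloneqq\langle{\sf u}_i,\xi\rangle$.
\end{remark}

\section{Limits of Riemannian manifolds}
\subsection{Properties of the limits}
We begin with the necessary condition, for which the approximating spaces need not be smooth.

\begin{theorem}[Semicontinuity of the dimension]\label{thm:lsc}
Let $\X_k$ be infinitesimally Hilbertian spaces converging to $\X$ in the Gromov--Mosco sense. Then $\X$ is infinitesimally Hilbertian, and
\[
\dim\X\leq\varliminf_{k\to\infty}\dim\X_k,\qquad
\varlimsup_{k\to\infty}\lambda_i(\X_k)\leq\lambda_i(\X)\quad\text{for every }i.
\]
\end{theorem}
\begin{proof}
\textsc{Step 1.} Let $f_k,g_k$ be recovery sequences for $f,g\in W^{1,2}(\X)$. Then
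\[
\E(f+g)+\E(f-g)\leq\varliminf_k\big(\E_k(f_k+g_k)+\E_k(f_k-g_k)\big)=2\E(f)+2\E(g).
\]
The same inequality for the pair $(f\pm g)/2$ gives the reverse one. Hence $\E$ is quadratic and $f_k\pm g_k$ are recovery sequences. Consequently, linear combinations of recovery sequences are recovery sequences. Applying this to a basis of a finite-dimensional subspace of $W^{1,2}(\X)$ proves the assertion about $\lambda_i$.

\textsc{Step 2.} We claim that $|Df_k|\to|Df|$ strongly for every recovery sequence $f_k$ of $f\in W^{1,2}(\X)$. Take $\phi_i$ from Theorem \ref{thm:density}. By upper semicontinuity, there are bounded Lipschitz functions $G_i\geq\lipa(\phi_i)$ on $\Z$ with $G_i\to|Df|$ in $L^2(\mm)$. The parallelogram rule in $\X_k$ yields
\[
\delta_i^2\coloneqq\varlimsup_k\E_k(f_k-\phi_i)\leq2\E(f)+2\|G_i\|_{L^2(\mm)}^2-\E(f+\phi_i).
\]
Since $\varliminf_i\E(f+\phi_i)\geq4\E(f)$, we have $\delta_i\to0$. Put $H_{k,i}\coloneqq\min\{|Df_k|,G_i\}$. Then $0\leq|Df_k|-H_{k,i}\leq|D(f_k-\phi_i)|$ and $(G_i-H_{k,i})^2\leq G_i^2-H_{k,i}^2$. As $\E_k(f_k)\to\E(f)$, it follows that
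\[
\varlimsup_k\big\||Df_k|-G_i\big\|_{L^2(\mm_k)}\leq\delta_i+
\Big(\|G_i\|_{L^2(\mm)}^2-\big(\E(f)^{1/2}-\delta_i\big)_+^2\Big)^{1/2}.
\]
The right-hand side tends to $0$, which proves the claim by \eqref{eq:strong}.

\textsc{Step 3.} Passing to a subsequence, suppose that $\dim\X_k\leq n<\infty$. Let $\Gamma$ be the Gram matrix of $n+1$ functions in $W^{1,2}(\X)$, and $\Gamma_k$ that of corresponding recovery sequences. Fix $\eta>0$. By Steps 1 and 2 and polarisation, there is a bounded continuous symmetric matrix field $\Theta$ on $\Z$ such that
\[
\int\|\Gamma-\Theta\|_{\rm op}\,\d\mm\leq\eta,\qquad
\varlimsup_k\int\|\Gamma_k-\Theta\|_{\rm op}\,\d\mm_k\leq\eta.
\]
The least eigenvalue $\lambda_{\min}$ is $1$-Lipschitz for the operator norm, and $\lambda_{\min}(\Gamma_k)=0$ a.e. Therefore
\[
\int\lambda_{\min}(\Gamma)\,\d\mm\leq\eta+\lim_k\int\lambda_{\min}(\Theta)\,\d\mm_k\leq2\eta.
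\]
So $\Gamma$ is singular a.e. Finally, a positive semidefinite matrix whose principal minors of order $n+1$ vanish has rank at most $n$.
\end{proof}

\subsection{Construction of the approximating tori}
In this subsection $(\X,\sfd,\mm)$ is compact and infinitesimally Hilbertian. Let $\B$ be the closed Euclidean unit ball of $\R^n$. For $\beta\in\R^n$ and a continuous function $\phi$ on $\partial\B$, define the \textbf{flux}
\[
\Fl_\beta(\phi)\coloneqq n\fint_{\partial\B}\phi(\xi)\langle\beta,\xi\rangle\,\d\mathcal H^{n-1}(\xi).
\]
It vanishes on constants, and $|\Fl_\beta(\phi)|\leq n|\beta|\sup|\phi|$. If $\phi$ is smooth on $\B$, the divergence theorem gives $\Fl_\beta(\phi)=\fint_\B\d\phi(\beta)\,\d\xi$.

Our first lemma replaces $\X$ by discs $\xi\mapsto y_a+\rho L_a\xi$ in $\R^I$. Its item iii) is a discrete version of the identity ${\rm div}\,\nabla g_j=h_j$.

\begin{lemma}\label{lem:discs}
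Let $E_1,\ldots,E_S$ be a Borel partition of $\X$ up to a null set. Let $g_1,\ldots,g_J$ lie in the domain of $\Delta$, with $\E(g_j)\leq1$, and put $h_j\coloneqq\Delta g_j$. Let $N$ be a $(\min\{\dim\X,J\},\kappa)$-reproducing norm on $\R^n$, and let $\delta>0$. Then there are $I\in\N$, $\rho\in(0,\delta)$ and a finite family
\[
w_a>0,\quad s(a)\in\{1,\ldots,S\},\quad z_a\in E_{s(a)},\quad y_a\in\R^I,\quad\beta_{aj}\in\R^n,\quad h_{aj}\in\R,
\]
together with linear maps $L_a\colon(\R^n,N)\to\R^I$ of norm at most $1$, such that:
\begin{itemize}
\item[$\rm i)$] $\big|\|y_a-y_b\|-\sfd(z_a,z_b)\big|\leq\delta$ for all $a,b$.
\item[$\rm ii)$] For all $s$ and $j$,
\begin{gather*}
\sum_{s(a)=s}w_a=\mm(E_s),\qquad\sum_{s(a)=s}w_ah_{aj}=\int_{E_s}h_j\,\d\mm,\\
\sum_aw_ah_{aj}^2\leq\|h_j\|_{L^2(\mm)}^2,\qquad\sum_aw_aN(\beta_{aj})^2\leq\kappa^2(1+\delta).
\end{gather*}
\item[$\rm iii)$] For all $j$ and every $1$-Lipschitz function $\phi\colon\R^I\to\R$,
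\[
\Big|\sum_aw_a\Big(\rho^{-1}\Fl_{\beta_{aj}}\big(\phi(y_a+\rho L_a\,\cdot)\big)+h_{aj}\phi(y_a)\Big)\Big|\leq\delta.
\]
\end{itemize}
\end{lemma}
\begin{proof}
\textsc{Step 1.} Set $\delta'\coloneqq\delta/4$. Let $u_1,\ldots,u_I$ be the distance functions from the points of a finite $\delta'$-net of $\X$. Then $u\coloneqq(u_i)_i$ satisfies
\begin{equation}\label{eq:Kur}
\sfd(x,x')-2\delta'\leq\|u(x)-u(x')\|\leq\sfd(x,x').
\end{equation}
Let $\Gamma$ be the Gram matrix of $u_1,\ldots,u_I,g_1,\ldots,g_J$. Almost everywhere it is positive semidefinite, has rank at most $\dim\X$, and has its first $I$ diagonal entries bounded by $1$. Choose a simple function $\Gamma'$ whose values have the same properties, with $\int\max_{i,j}|\Gamma_{ij}-\Gamma'_{ij}|\,\d\mm\leq\delta'$.

Each value of $\Gamma'$ is the Gram matrix of vectors to which Definition \ref{def:repr} applies. We thus obtain a random point $x$ with law $\mm$ and a finitely valued random variable $(L,\beta_1,\ldots,\beta_J)$, with $L$ of norm at most $1$, such that
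\begin{equation}\label{eq:cond}
\Ex\big[(L\beta_j)_i\,\big|\,x\big]=\Gamma'_{i,I+j}(x),\qquad\Ex\big[N(\beta_j)^2\big]\leq\kappa^2(1+\delta').
\end{equation}
Let $\theta$ be an independent random vector in $\R^I$, with a smooth density supported in $\{\|\theta\|\leq\delta'\}$. Put $y\coloneqq u(x)+\theta$.

\textsc{Step 2.} Given a $1$-Lipschitz $\phi$, the function $\bar\phi(v)\coloneqq\Ex[\phi(v+\theta)]$ is smooth and satisfies $\sum_i|\partial_i\bar\phi|\leq1$. Moreover, $\d\bar\phi$ is $C_0$-Lipschitz, with $C_0$ independent of $\phi$. Write
\[
\Phi_j(v)\coloneqq\rho^{-1}\Fl_{\beta_j}\big(\phi(v+\rho L\,\cdot)\big).
\]
Averaging in $\theta$ replaces $\phi$ by $\bar\phi$. Hence
\[
\Ex[\Phi_j(y)]=\Ex\bigg[\fint_\B\d\bar\phi_{u(x)+\rho L\xi}(L\beta_j)\,\d\xi\bigg].
\]
Since $\|L\xi\|\leq1$ on $\B$, this differs from $\Ex[\d\bar\phi_{u(x)}(L\beta_j)]$ by at most $C_0\rho\,\Ex[N(\beta_j)]$. Fix $\rho\in(0,\delta)$ so that this error is at most $\delta'$ for all $j$. By \eqref{eq:cond}, the quantity $\Ex[\d\bar\phi_{u(x)}(L\beta_j)]$ is within $\delta'$ of
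\[
\int\sum_i\partial_i\bar\phi(u)\langle\nabla u_i,\nabla g_j\rangle\,\d\mm
=-\int\bar\phi(u)h_j\,\d\mm=-\Ex\big[h_j(x)\phi(y)\big],
\]
where we used the chain rule. We have proved that
\begin{equation}\label{eq:cancel}
\big|\Ex\big[\Phi_j(y)+h_j(x)\phi(y)\big]\big|\leq2\delta'.
\end{equation}

\textsc{Step 3.} Up to a null set, partition the probability space into finitely many events $A_a$ of probability $w_a>0$. We require that on $A_a$ the point $x$ lies in a single set $E_{s(a)}$, the variable $(L,(\beta_j)_j)$ has a constant value $(L_a,(\beta_{aj})_j)$, and $y$ oscillates by at most $\delta''$. Let $(z_a,y_a)$ be the value of $(x,y)$ at some outcome in $A_a$, and put $h_{aj}\coloneqq\Ex[h_j(x)\,|\,A_a]$.

Item i) follows from \eqref{eq:Kur} and $\|y_a-u(z_a)\|\leq\delta'$. Item ii) follows from \eqref{eq:cond} and Jensen's inequality. Replacing $y$ by $y_a$ on $A_a$ changes the expectation in \eqref{eq:cancel} by at most
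\[
\delta''\big(n\rho^{-1}\max|\beta_j|+\|h_j\|_{L^1(\mm)}\big).
\]
For small $\delta''$ this is at most $\delta'$, which gives item iii).
\end{proof}

We next put the discs into a torus. Only the distances between their boundary points need to be prescribed accurately.

\begin{lemma}\label{lem:metric}
Let $n\geq3$, let $N,\rho,y_a,L_a$ be as above, and let $\tau>0$. Choose disjoint balls $D_a=p_a+r\B$ in $\T^n$ and put $F(p_a+r\xi)\coloneqq y_a+\rho L_a\xi$. Then there is a smooth $\omega>0$, equal to $\rho/r$ on these balls, such that the distance $\sfd_\M$ of the metric $\omega N$ satisfies
\begin{equation}\label{eq:bdry}
\big|\sfd_\M(p,q)-\|F(p)-F(q)\|\big|\leq\tau\quad\text{for all }p,q\in\Sigma\coloneqq\bigcup_a\partial D_a.
\end{equation}
\end{lemma}
\begin{proof}
On each $D_a$ the map $F$ is $1$-Lipschitz for the norm $(\rho/r)N$. Choose finitely many pairs $(p^l,q^l)$ in $\Sigma\times\Sigma$, with all the points distinct, such that every pair in $\Sigma\times\Sigma$ is approximated by one of them. We require each point to be approximated within its own ball, to precision $\tau/10$ in that norm. Since $n\geq3$, the pairs can be joined by disjoint smooth embedded arcs whose interiors avoid the balls. Let $K$ be the union of the balls and the arcs.

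There is a smooth $\omega_0>0$, equal to $\rho/r$ on the balls, for which the $\omega_0N$-length of the $l$-th arc exceeds $\|F(p^l)-F(q^l)\|$ by an amount in $[0,\tau/10]$. Indeed, first take $\omega_0$ very small outside a thin neighbourhood of the balls, and then add a bump at the middle of each arc.

Let $\sfd_K$ be the corresponding length distance within $K$. An injective curve in $K$ with endpoints in $\Sigma$ is a finite concatenation of entire arcs and of curves inside the balls. Together with the choice of the pairs, this shows that
\[
\|F(p)-F(q)\|\leq\sfd_K(p,q)\leq\|F(p)-F(q)\|+\tau/2\quad\text{for all }p,q\in\Sigma.
\]
Take a smooth $\chi\geq0$ with zero set $K$, and put $\omega\coloneqq(1+b\chi)\omega_0$. For every $b>0$ we have $\sfd_\M\leq\sfd_K$ on $K$, which gives the upper bound in \eqref{eq:bdry}.

Suppose that the lower bound fails along a sequence $b\to\infty$. The corresponding geodesics have bounded $\omega_0N$-length, so a subsequence converges uniformly to a curve joining points $p,q\in\Sigma$. This curve has $\omega_0N$-length at most $\|F(p)-F(q)\|-\tau$. It lies in $K$, since otherwise the $\omega N$-lengths would diverge. This contradicts the lower bound for $\sfd_K$.
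\end{proof}

On a weighted Finsler manifold we fix a Borel selection of minimising geodesics, parametrised by arc length. The following construction will control the low part of the spectrum.

\begin{lemma}\label{lem:Hardy}
Let $\M$ be an $N$-torus, $o\in\M$ and $\alpha>0$. For every finite measure $\mu$ on $\M$ there is a measure $\nu\geq\mu$ with $\nu(\M)=\int e^{\alpha\sfd_\M(o,p)}\,\d\mu(p)$ such that
\[
\int|\psi-\psi(o)|^2\,\d\nu\leq\frac4{\alpha^2}\int|D\psi|^2\,\d\nu\quad\text{for every }\psi\in C^\infty(\M).
\]
\end{lemma}
\begin{proof}
By integration in $p$, it suffices to consider $\mu=\delta_p$. Let $\gamma\colon[0,T]\to\M$ be the selected geodesic from $o$ to $p$. Put $w(t)\coloneqq e^{\alpha(T-t)}$ and $\nu\coloneqq\delta_p+\gamma_\#(\alpha w\,\d t)$, which has mass $e^{\alpha T}$. For $v\coloneqq\psi\circ\gamma-\psi(o)$, integrating $(v^2w)'$ gives
\[
A\coloneqq\int|\psi-\psi(o)|^2\,\d\nu=v(T)^2+\alpha\int_0^Tv^2w\,\d t=2\int_0^Tvv'w\,\d t.
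\]
By the Cauchy--Schwarz inequality, $A\leq2(A/\alpha)^{1/2}\big(\int_0^T|v'|^2w\,\d t\big)^{1/2}$. Since $|v'|\leq|D\psi|\circ\gamma$, the statement follows.
\end{proof}

We can now carry out the construction. The letter $C$ denotes absolute constants.

\begin{proposition}\label{prop:torus}
For every $\eps\in(0,1/4)$ there is $J=J(\X,\eps)\in\N$ with the following property. Let $n\geq3$, and let $N$ be a $(\min\{\dim\X,J\},1+\eps)$-reproducing norm on $\R^n$. Then there exist:
\begin{itemize}
\item a partition of $\X$, up to a null set, into Borel sets $E_1,\ldots,E_S$ of positive measure and diameter at most $\eps$, with points $x_s\in E_s$;
\item an $N$-torus $(\M,\sfd_\M,\mm_\M)$, points $o_s\in\M$, and a decomposition $\mm_\M=\sum_s\mm^s$ into positive measures;
\item linear functionals $c_s$ on $W^{1,2}(\M)$ with $c_s(1)=1$;
\end{itemize}
such that, for all $s,s'$ and all $\psi\in W^{1,2}(\M)$, writing $Q\psi\coloneqq\sum_sc_s(\psi)\mathbf 1_{E_s}$, we have
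\begin{subequations}
\begin{gather}
|\sfd_\M(o_s,o_{s'})-\sfd(x_s,x_{s'})|\leq\eps,\label{eq:P1}\\
|\mm^s(\M)-\mm(E_s)|+\mm^s\big(\M\setminus B_\eps(o_s)\big)\leq C\eps\,\mm(E_s),\label{eq:P2}\\
\sum_s\int|\psi-c_s(\psi)|^2\,\d\mm^s\leq C\eps^4\,\E_\M(\psi),\label{eq:P3}\\
\E^\eps(Q\psi)\leq(1+C\eps)\,\E_\M(\psi).\label{eq:P4}
\end{gather}
\end{subequations}
\end{proposition}
\begin{proof}
\textsc{Step 1: the vector fields.} Choose the sets $E_s$ with diameter at most $\eps^3$, and let $\mathcal S$ be the span of their characteristic functions. Since $\E^\eps$ is a nonnegative quadratic form on the finite-dimensional space $\mathcal S$, there are $f_1,\ldots,f_J\in\mathcal S$ with $\E^\eps(f_j)\leq1$ and
\[
\E^\eps(f)^{1/2}\leq(1+\eps)\max_j|\E^\eps(f,f_j)|\quad\text{for every }f\in\mathcal S.
\]
This defines $J$. Put $g_j\coloneqq R_\eps f_j$ and $h_j\coloneqq\Delta g_j$. By \eqref{eq:Yosida} we have $\E(g_j)\leq1$ and $\|h_j\|_{L^2(\mm)}\leq\eps^{-1/2}$. Moreover,
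\begin{equation}\label{eq:norming}
\E^\eps(f)^{1/2}\leq(1+\eps)\max_j\Big|\int fh_j\,\d\mm\Big|\quad\text{for every }f\in\mathcal S.
\end{equation}

\textsc{Step 2: the metric.} Set $R\coloneqq{\rm diam}(\X)+1$, and choose $\delta>0$ so that
\begin{equation}\label{eq:delta}
6\delta\leq\eps^3,\qquad5J\delta\eps^{-1}e^{2R/\eps^2}\leq\frac\eps2\min_s\mm(E_s).
\end{equation}
Apply Lemma \ref{lem:discs} with $\kappa=1+\eps$. Then apply Lemma \ref{lem:metric} with $\tau\leq\rho$ so small that $n\rho^{-1}\tau\max_{a,j}|\beta_{aj}|\leq\delta$. Every point of $D_a$ lies within distance $\rho$ of $\partial D_a$, and $\|F-y_a\|\leq\rho$ on $D_a$. Hence
\begin{equation}\label{eq:dist}
|\sfd_\M(p,q)-\sfd(z_a,z_b)|\leq\delta+\tau+4\rho\leq6\delta\quad\text{for all }p\in D_a,\ q\in D_b.
\end{equation}
For each $s$, choose an index $a$ with $s(a)=s$, and set $o_s\coloneqq p_a$ and $x_s\coloneqq z_a$. This gives \eqref{eq:P1}. Also, every ball $D_a$ lies within distance $2\eps^3$ of $o_{s(a)}$.

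\textsc{Step 3: removal of the flux.} Let $U_a$ be the uniform probability measure on $D_a$. Define a signed measure $\sigma_j$ on $\bigcup_aD_a$ by
\[
\int\psi\,\d\sigma_j\coloneqq\sum_aw_a\Big(\rho^{-1}\Fl_{\beta_{aj}}\big(\psi(p_a+r\,\cdot)\big)+h_{aj}\int\psi\,\d U_a\Big).
\]
Its total mass is $\int h_j\,\d\mm=0$. Let $\psi$ be $1$-Lipschitz on $\M$. The function
\[
\phi(y)\coloneqq\min_{p\in\Sigma}\big(\psi(p)+\|y-F(p)\|\big)
\]
is $1$-Lipschitz on $\R^I$. By \eqref{eq:bdry}, $|\psi-\phi\circ F|\leq\tau$ on $\Sigma$, and therefore $|\psi-\phi(y_a)|\leq\tau+2\rho$ on $D_a$. Items ii) and iii) of Lemma \ref{lem:discs} give
\[
\Big|\int\psi\,\d\sigma_j\Big|\leq\delta+n\rho^{-1}\tau\max_a|\beta_{aj}|+(\tau+2\rho)\eps^{-1/2}\leq5\delta/\eps.
\]
By Kantorovich--Rubinstein duality, the positive and negative parts of $\sigma_j$ have a coupling of cost at most $5\delta/\eps$. Integrate the length measures of the selected geodesics against this coupling. The result is a measure $\zeta_j$ such that
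\begin{equation}\label{eq:zeta}
\zeta_j(\M)\leq5\delta/\eps,\qquad
\Big|\int\psi\,\d\sigma_j\Big|\leq\int|D\psi|\,\d\zeta_j\quad\text{for every }\psi\in C^\infty(\M).
\end{equation}
By \eqref{eq:dist}, it is supported within distance $2R$ of $o_1$.

For smooth $\psi$, the divergence theorem and the identity $\omega=\rho/r$ on $D_a$ yield
\[
\rho^{-1}\big|\Fl_{\beta_{aj}}\big(\psi(p_a+r\,\cdot)\big)\big|
=\frac r\rho\Big|\int\d\psi(\beta_{aj})\,\d U_a\Big|\leq N(\beta_{aj})\int|D\psi|\,\d U_a.
\]
We combine this with \eqref{eq:zeta} and apply the Cauchy--Schwarz inequality. Since $\sum_aw_aN(\beta_{aj})^2+\zeta_j(\M)\leq1+C\eps$, we obtain
\begin{equation}\label{eq:certificate}
\Big|\sum_aw_ah_{aj}\int\psi\,\d U_a\Big|\leq(1+C\eps)\bigg(\int|D\psi|^2\,\d\Big(\sum_aw_aU_a+\zeta_j\Big)\bigg)^{1/2}.
\end{equation}

\textsc{Step 4: a singular measure.} Let $\alpha\coloneqq\eps^{-2}$ and $\zeta\coloneqq\sum_j\zeta_j+\eps'\mathcal L^n$. By \eqref{eq:delta}, we can choose $\eps'>0$ so small that $\int e^{\alpha\sfd_\M(o_1,\cdot)}\,\d\zeta\leq\eps\,\mm(E_1)$. Define
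\[
\mu_s\coloneqq\sum_{s(a)=s}w_aU_a+\eps\,\mm(E_s)\delta_{o_s},
\]
adding $\zeta$ to this expression when $s=1$. Lemma \ref{lem:Hardy}, applied to $\mu_s$ and $o_s$, gives measures $\nu_s\geq\mu_s$. On the balls with label $s$ we have $e^{\alpha\sfd_\M(o_s,\cdot)}\leq e^{2\eps}$. Thus
\begin{equation}\label{eq:mass}
\mm(E_s)\leq\nu_s\big(\bar B_{2\eps^3}(o_s)\big)\leq\nu_s(\M)\leq(1+C\eps)\mm(E_s).
\end{equation}
With $\nu\coloneqq\sum_s\nu_s$, every smooth $\psi$ satisfies
\begin{equation}\label{eq:H0}
\sum_s\int|\psi-\psi(o_s)|^2\,\d\nu_s\leq4\eps^4\int|D\psi|^2\,\d\nu.
\end{equation}
Put $Q_0\psi\coloneqq\sum_s\psi(o_s)\mathbf 1_{E_s}$. By item ii) of Lemma \ref{lem:discs}, we have $\int h_jQ_0\psi\,\d\mm=\sum_aw_ah_{aj}\psi(o_{s(a)})$. The same item and \eqref{eq:H0} then show that
\[
\Big|\int h_jQ_0\psi\,\d\mm-\sum_aw_ah_{aj}\int\psi\,\d U_a\Big|
\leq\eps^{-1/2}\cdot2\eps^2\Big(\int|D\psi|^2\,\d\nu\Big)^{1/2}.
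\]
Together with \eqref{eq:norming} and \eqref{eq:certificate}, this proves
\begin{equation}\label{eq:E0}
\E^\eps(Q_0\psi)\leq(1+C\eps)\int|D\psi|^2\,\d\nu.
\end{equation}

\textsc{Step 5: smoothing.} Let $\eta$ be the probability density on $\R^n$ proportional to
\[
\exp\big(-1/(1-|v/r'|^2)\big)\,\mathbf 1_{\{|v|<r'\}}.
\]
The Hessian of $-\log\eta$ is at least $2(r')^{-2}{\rm id}$. By \cite{BL}, $\eta$ satisfies the Poincar\'e inequality with constant $(r')^2/2$. For small $r'$, define
\[
\mm^s\coloneqq\frac{\nu_s*\eta}{\nu(\M)},\qquad\mm_\M\coloneqq\sum_s\mm^s,\qquad c_s(\psi)\coloneqq(\psi*\eta)(o_s).
\]
Since $\nu\geq\eps'\mathcal L^n$, the probability measure $\mm_\M$ has smooth positive density. By \eqref{eq:mass}, we have $1\leq\nu(\M)\leq1+C\eps$, and \eqref{eq:P2} holds when $r'$ is small.

It suffices to prove \eqref{eq:P3} and \eqref{eq:P4} for smooth $\psi$. For small $r'$, the uniform continuity of $\omega$ gives
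\begin{equation}\label{eq:transl}
|D(\psi(\cdot+v))|(p)\leq(1+\eps)|D\psi|(p+v)\quad\text{whenever }|v|\leq r'.
\end{equation}
As $Q\psi=Q_0(\psi*\eta)$, inequality \eqref{eq:P4} follows from \eqref{eq:E0}, \eqref{eq:transl} and Jensen's inequality. Next, apply \eqref{eq:H0} to the translates of $\psi$ and average:
\[
\sum_s\iint|\psi(p+v)-\psi(o_s+v)|^2\eta(v)\,\d v\,\d\nu_s(p)\leq C\eps^4\E_\M(\psi).
\]
Finally, use the Poincar\'e inequality for $\eta$, the upper bound in \eqref{eq:mass}, and $\nu_s\geq\eps\,\mm(E_s)\delta_{o_s}$. They yield
\[
\sum_s\nu_s(\M)\int|\psi(o_s+v)-c_s(\psi)|^2\eta(v)\,\d v\leq C_1\eps^{-1}(r')^2\E_\M(\psi),
\]
where $C_1$ depends only on $\omega$ and $N$. Taking $(r')^2\leq\eps^5/C_1$ and combining the last two estimates proves \eqref{eq:P3}.
\end{proof}

\begin{corollary}\label{cor:conv}
Let $\eps_k\searrow0$, and let $\M_k$ be tori given by Proposition \ref{prop:torus} with $\eps=\eps_k$. The dimension and the norm may depend on $k$. Then $\M_k\to\X$ in the Gromov--Mosco sense. If the tori are Riemannian, then $\lambda_i(\M_k)\to\lambda_i(\X)$ for every $i$.
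\end{corollary}
\begin{proof}
\textsc{Step 1.} We omit the index $k$ from $E_s,x_s,o_s,c_s,\mm^s$. On the disjoint union of $\X$ and the $\M_k$, set
\[
\sfd_\Z(p,x)\coloneqq\min_s\big(\sfd_{\M_k}(p,o_s)+\eps_k+\sfd(x_s,x)\big)\quad\text{for }p\in\M_k,\ x\in\X,
\]
and measure distances between different tori through $\X$. By \eqref{eq:P1}, this is a distance extending the given ones. Let $\Z$ be the completion.

Suppose that $\psi_k$ is bounded in $W^{1,2}(\M_k)$. From \eqref{eq:P2} and \eqref{eq:P3} we get
\begin{equation}\label{eq:norms}
\|Q_k\psi_k\|_{L^2(\mm)}-\|\psi_k\|_{L^2(\mm_{\M_k})}\to0.
\end{equation}
If $\phi$ is bounded and Lipschitz on $\Z$, then \eqref{eq:P2} gives $\big|\int\phi\,\d\mm^s-\int_{E_s}\phi\,\d\mm\big|\leq C_\phi\eps_k\mm(E_s)$. Multiply by $|c_s(\psi_k)|$, sum over $s$, and use \eqref{eq:P3} again. We find
\begin{equation}\label{eq:weak}
\int\phi\psi_k\,\d\mm_{\M_k}-\int\phi\,Q_k\psi_k\,\d\mm\to0.
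\end{equation}
The choice $\psi_k=1$ proves measured Gromov convergence, so Lemma \ref{lem:recovery} provides recovery sequences.

\textsc{Step 2.} Let $\psi_k\to f$ weakly. To prove the lower bound, we may pass to a subsequence along which the energies converge to a finite limit. By \eqref{eq:norms} and \eqref{eq:weak}, $Q_k\psi_k\rightharpoonup f$ in $L^2(\mm)$. For fixed $t>0$, the form $\E^t$ is weakly lower semicontinuous, and $\E^t\leq\E^{\eps_k}$ for large $k$. Hence \eqref{eq:P4} gives
\[
\E^t(f)\leq\varliminf_k\E^{\eps_k}(Q_k\psi_k)\leq\lim_k\E_{\M_k}(\psi_k).
\]
Letting $t\searrow0$ completes the proof of Gromov--Mosco convergence.

\textsc{Step 3.} Suppose that the tori are Riemannian and that $\lambda_i(\M_k)\to\Lambda<\infty$ along a subsequence. Let $V_k$ be the span of the first $i+1$ eigenfunctions of $\M_k$, and put $T_k\coloneqq R_{\eps_k}Q_k$. By \eqref{eq:Yosida} and \eqref{eq:P4}, uniformly over $\psi\in V_k$ of unit $L^2$-norm,
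\[
\E(T_k\psi)+\eps_k^{-1}\|T_k\psi-Q_k\psi\|_{L^2(\mm)}^2\leq\Lambda+o(1).
\]
In view of \eqref{eq:norms}, we also have $\|T_k\psi\|_{L^2(\mm)}\to1$ uniformly. So $T_kV_k$ has dimension $i+1$ for large $k$, and $\lambda_i(\X)\leq\Lambda$. The opposite inequality is part of Theorem \ref{thm:lsc}.
\end{proof}

\subsection{Characterisation of the limits}
The answer to \eqref{eq:question} is now immediate.

\begin{theorem}[Closure of Riemannian manifolds]\label{thm:main}
Let $(\X,\sfd,\mm)$ be a compact metric measure space and let $n\geq3$. The following are equivalent:
\begin{itemize}
\item[$\rm i)$] $\X$ is infinitesimally Hilbertian and $\dim\X\leq n$.
\item[$\rm ii)$] $\X$ is a Gromov--Mosco limit of weighted Riemannian $n$-manifolds.
\item[$\rm iii)$] $\X$ is infinitesimally Hilbertian and is a Gromov--Mosco limit of weighted conformally flat $n$-tori $\M_k$ satisfying $\lambda_i(\M_k)\to\lambda_i(\X)$ for every $i$.
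\end{itemize}
The same equivalence holds if the bound on $\dim\X$ is omitted and the dimension of the manifolds is allowed to vary.
\end{theorem}
\begin{proof}
Item iii) implies ii), and ii) implies i) by Theorem \ref{thm:lsc}. Assume i). By Remark \ref{rmk:Eucl}, the Euclidean norm on $\R^n$ is admissible in Proposition \ref{prop:torus} for every $\eps$, so Corollary \ref{cor:conv} gives iii). If there is no bound on $\dim\X$, use at the $k$-th step the Euclidean norm in dimension $\max\{3,J(\X,\eps_k)\}$.
\end{proof}

\begin{remark}
On an ${\sf RCD}(K,N)$ space, $\dim\X$ is the essential dimension \cite{BS,GP}. Thus every compact ${\sf RCD}(K,N)$ space of essential dimension $n\geq3$ is a Gromov--Mosco and spectral limit of weighted Riemannian $n$-tori, and $n$ cannot be lowered. We do not obtain any curvature bound for these tori.
\end{remark}

The spaces in Theorem \ref{thm:main} need not be connected, so measured Gromov convergence cannot be replaced by measured Gromov--Hausdorff convergence in general. The following case is not treated here.

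\begin{problem}
Suppose in addition that $\X$ is a length space and $\mm$ has full support. Can one also achieve Gromov--Hausdorff convergence, if the topology of the manifolds is allowed to vary?
\end{problem}

\section{Limits of Finsler manifolds}
In the Riemannian construction, each disc contains an isometric copy of the span of the fields $\nabla g_j$. Definition \ref{def:repr} only asks for the scalar products to be correct on average over the discs. For a suitable non-Euclidean norm, this can be achieved in a fixed dimension.

\subsection{Simulation of scalar products}
We recall that the correlation $\langle{\sf u},{\sf v}\rangle$ can be simulated exactly with shared randomness and two bits of one-way communication, in every dimension. The precise statement is as follows.

\begin{theorem}[Regev--Toner \cite{RT}]\label{thm:RT}
For every $d\in\N$ there are random variables
\[
{\sf m}({\sf u})\in\{1,2,3,4\},\qquad{\sf a}({\sf u})\in\{\pm1\},\qquad{\sf b}({\sf v},l)\in\{\pm1\},
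\]
defined on a common probability space and indexed by unit vectors ${\sf u},{\sf v}\in\R^d$ and $l\in\{1,2,3,4\}$, such that
\[
\Ex\big[{\sf a}({\sf u})\,{\sf b}({\sf v},{\sf m}({\sf u}))\big]=\langle{\sf u},{\sf v}\rangle\quad\text{for all }{\sf u},{\sf v}.
\]
\end{theorem}

\begin{lemma}\label{lem:four}
For every $\eps\in(0,1)$ there is an $(\infty,1+\eps)$-reproducing norm on $\R^4$.
\end{lemma}
\begin{proof}
For a large even integer $p$ and a small $t>0$, the Minkowski norm $N_0(\xi)\coloneqq(\|\xi\|_p^2+t|\xi|^2)^{1/2}$ satisfies $\|\cdot\|_\infty\leq N_0\leq(1+\eps)\|\cdot\|_\infty$. Put $N\coloneqq N_0/2\leq|\cdot|$. Given vectors as in Definition \ref{def:repr}, write ${\sf u}_i=|{\sf u}_i|\hat{\sf u}_i$ and ${\sf v}_j=|{\sf v}_j|\hat{\sf v}_j$ with unit vectors $\hat{\sf u}_i,\hat{\sf v}_j$. Define
\[
(L\xi)_i\coloneqq\tfrac12|{\sf u}_i|\,{\sf a}(\hat{\sf u}_i)\,\xi_{{\sf m}(\hat{\sf u}_i)},\qquad
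\beta_j\coloneqq2|{\sf v}_j|\big({\sf b}(\hat{\sf v}_j,l)\big)_{l=1}^4.
\]
These variables take finitely many values, and they satisfy $\|L\xi\|\leq N(\xi)$ and $N(\beta_j)\leq(1+\eps)|{\sf v}_j|$. The required expectations are given by Theorem \ref{thm:RT}.
\end{proof}

\subsection{Approximation in dimension four}

\begin{theorem}[Four-dimensional approximation]\label{thm:Finsler}
Every compact infinitesimally Hilbertian metric measure space is a Gromov--Mosco limit of weighted Finsler structures on $\T^4$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:torus} with $\eps_k\searrow0$ and the norms of Lemma \ref{lem:four}, and then Corollary \ref{cor:conv}.
\end{proof}

For instance, the flat $d$-torus is such a limit for every $d$, whereas Riemannian approximations of it must have dimension at least $d$. We do not claim that four is optimal. The assumption on the limit space, however, cannot be dropped.

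\begin{proposition}
If $\big([0,1]^d,\|\cdot\|_\infty,\mathcal L^d\big)$ is a Gromov--Mosco limit of weighted Finsler $n$-manifolds $\M_k$, then $n\geq d$.
\end{proposition}
\begin{proof}
Extend the coordinates of the cube to bounded $1$-Lipschitz functions $u_1,\ldots,u_d$ on $\Z$. For $\sigma\in\{\pm1\}^d$, the function $u^\sigma\coloneqq\sum_i\sigma_iu_i$ has energy $d^2$ on the cube. On $\M_k$ it satisfies $|Du^\sigma|\leq d$, so item i) of Definition \ref{def:GM} forces $|Du^\sigma|\to d$ in measure. For large $k$, there is therefore a point of $\M_k$ at which all the $u_i$ are differentiable and
\[
\|\d u_i\|_*\leq1\quad\text{for all }i,\qquad\Big\|\sum_i\sigma_i\,\d u_i\Big\|_*>d-1\quad\text{for all }\sigma.
\]
Suppose that $\sum_it_i\,\d u_i=0$ there, with $\max_i|t_i|=1$. Choosing signs with $\sigma_it_i\geq0$, we get
\[
\Big\|\sum_i\sigma_i\,\d u_i\Big\|_*=\Big\|\sum_i(\sigma_i-t_i)\,\d u_i\Big\|_*\leq d-1,
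\]
a contradiction. Hence the $d$ differentials are linearly independent.
\end{proof}

\begin{remark}\label{rmk:CD}
The rectifiability of general ${\sf CD}(K,N)$ spaces is an open problem; see \cite{MMR,Li} for partial results. A basic difficulty is to compare the dimension of the tangent module with that of the tangent cones. Cheeger energies do converge in the sense of Mosco along blow-ups \cite{GMS}, and in the Hilbertian case Theorem \ref{thm:lsc} turns this into a bound on the dimension. Theorem \ref{thm:Finsler} shows that no such bound follows from Gromov--Mosco convergence alone for non-Hilbertian sequences, even when the limit is flat and Riemannian. Since our tori have no uniform curvature bound, it does not decide whether the dimension is lower semicontinuous within the class ${\sf CD}(K,N)$.
\end{remark}

\end{document}
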